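\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ent}{\mathrm H_\mu}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

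\begin{document}

\title[Non-maximal torus actions and comparison of entropies]{Rigidity of non-maximal torus actions via a comparison of entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Einsiedler and Lindenstrauss that classifies positive entropy measures for higher rank diagonalizable actions on irreducible $S$-arithmetic quotients of forms of $\SL_2^k$ and $\PGL_2^k$. Quantitative unipotent recurrence, on which the original proof rests, is replaced by an elementary inequality: over any factor, the conditional entropies of any two nontrivial elements of the acting group are comparable. The inequality is proved by coding an orbit segment of one element by the Bowen balls, for the other element, that contain its two endpoints.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historical background}
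Rudolph \cite{Rud} showed that Lebesgue measure is the only ergodic measure of positive entropy for the joint action of $\times2$ and $\times3$ on the circle. Katok and Spatzier \cite{KS} began the study of the same problem for diagonalizable actions on homogeneous spaces. The high and low entropy methods \cite{EK,Lin,EKL,EL15} later gave a classification on semisimple arithmetic quotients when the acting group is a maximal split torus of a normal subgroup.

In \cite{EL} Einsiedler and Lindenstrauss removed the maximality assumption for irreducible quotients of forms of $\SL_2^k$. Their theorem has since been applied to representations of quadratic forms \cite{KWY}. As far as we know, theirs is the only proof so far. The purpose of this paper is to give a simpler one.

\subsection{Statement of the main result}
Throughout, $\GG$ is a $\Q$-almost simple $\Q$-form of $\SL_2^k$ or $\PGL_2^k$ with $k\ge1$, and $S$ is a finite set of places of $\Q$ containing $\infty$. We put $\Q_\infty=\R$, $\Q_S=\prod_{p\in S}\Q_p$ and $G=\GG(\Q_S)$, and write $\cO_S$ for the ring of $S$-integers of $\Q$. We fix a lattice $\Gamma<G$ commensurable with $\GG(\cO_S)$, and let $G$ act on $X=\Gamma\backslash G$ by $g.x=xg^{-1}$. The following terminology is that of \cite{EL}.

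\begin{definition}\label{def:alg}
A probability measure on $X$ is \emph{algebraic over $\Q$} if it is the Haar measure of a finite volume orbit $\Gamma Hg$, where $g\in G$ and $H$ has finite index in $\HH(\Q_S)$ for a $\Q$-subgroup $\HH\le\GG$.
\end{definition}

\begin{definition}
An abelian subgroup $A<G$ is of \emph{class-$\mathcal A'$} if for each $p\in S$ its projection to $\GG(\Q_p)$ is simultaneously diagonalizable with eigenvalues in $\Lambda_p$. Here $\Lambda_\infty=\R_{>0}$, and for a prime $p$ we require $\Lambda_p=\lambda_p^{\Z}$ with $\lambda_p\in\Q_p^\times$ and $|\lambda_p|_p\neq1$. Such a group has \emph{higher rank} if it contains a discrete copy of $\Z^2$.
\end{definition}

Eigenvalues refer to a faithful $\Q$-representation of $\GG$. The condition then holds in every $\Q$-representation.

\begin{theorem}[Einsiedler--Lindenstrauss {\cite[Thm.~1.3]{EL}}]\label{main}
Let $A<G$ be a closed class-$\mathcal A'$ subgroup of higher rank. Let $\mu$ be an $A$-invariant and ergodic probability measure on $X$ with $h_\mu(a)>0$ for some $a\in A$. Then one of the following holds.
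\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \textup{\bf(Semisimple)} $\mu$ is algebraic over $\Q$. For all $\HH,H,g$ describing $\mu$ as in Definition~\ref{def:alg}, the group $\HH$ is semisimple and $A<g^{-1}\HH(\Q_S)g$.

If $\GG$ is a form of $\SL_2^k$ and $\HH$ is chosen connected, then $H=\HH(\Q_S)$ unless $\HH(\Q_S)$ has compact non-archimedean factors, and $H$ always contains all the other factors. If moreover $\Gamma$ contains a congruence subgroup of $\GG(\cO_S)$, one can take $H=\HH(\Q_S)$ in every case.
\item \textup{\bf(Solvable)} $X$ is not compact. There are $g\in G$, a nontrivial unipotent $\Q$-subgroup $\LL<\GG$ and a solvable subgroup $M<G$ such that $\mu$ is invariant under $L=g^{-1}\LL(\Q_S)g$, the group $M$ contains $A$ and normalizes $L$, and the orbit $\Gamma gM$ is compact and supports $\mu$.
\end{enumerate}
\end{theorem}

This differs from the statement in \cite{EL} in one point. There the equality $H=\HH(\Q_S)$ is asserted for forms of $\SL_2^k$ with no proviso. Example~\ref{example} shows that a proviso is needed.

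The new ingredient is the following inequality. For $a\in A$ let $\ell(a)$ be the logarithm of the largest absolute value, real or $p$-adic, of an eigenvalue of $\Ad_a$. It is positive for $a\ne e$.

\begin{theorem}[Comparison of entropies]\label{comparison}
Let $A<G$ be of class-$\mathcal A'$, let $\mu$ be an $A$-invariant probability measure on $X$, and let $\cF$ be an $A$-invariant $\sigma$-algebra of Borel sets. Then for all $a,b\in A\setminus\{e\}$
\[
\frac{h_\mu(a\,|\,\cF)}{\ell(a)}\le (64k|S|+72)\,\frac{h_\mu(b\,|\,\cF)}{\ell(b)}.
\]
\end{theorem}

\subsection{Outline of the proof}
An orbit segment $x,xa,\dots,xa^n$ is determined, up to a small error, by the approximate positions of its endpoints and by the element $\gamma\in\Gamma$ that connects their lifts. We record each endpoint by the Bowen ball for $b$ containing it, of length a large multiple of $n$. Any two of the possible $\gamma$ then differ by a lattice element that is very close to a torus at one place. This leaves only polynomially many choices for $\gamma$, so $\gamma$ carries no entropy. Theorem~\ref{comparison} follows (\S\ref{sec:comparison}).

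Next take a coarse Lyapunov subgroup $U$ that contributes entropy, and condition on the leaf-wise measures in all directions whose weights are independent of that of $U$. The contribution of $U$ is unchanged. By Theorem~\ref{comparison} one of the other directions must still contribute as well, and this gives unipotent invariance (\S\ref{sec:invariance}). Ratner's theorem finishes the proof (\S\ref{sec:conclusion}).

Theorem~\ref{comparison} replaces the Fubini construction of leaf-wise measures and the theory of fast multiple recurrence in \cite[\S\S3--4]{EL}, together with their application in \cite[\S6]{EL}. Its proof uses the product formula, Kac's lemma and the basic inequalities for Shannon entropy. It needs no leaf-wise measures, no Shannon--McMillan--Breiman theorem and no ergodicity. In the last step we also do without the classification of subgroups in \cite[\S7]{EL} and the structure theorem of \cite{MT96}. The dynamical results that we quote are the standard properties of leaf-wise measures (\S\ref{sec:leafwise}) and Ratner's theorem (Theorem~\ref{ratner}). Both are also quoted in \cite{EL}, and no result of \cite{EL} is used.

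Several ideas are borrowed. That lattice elements near a torus must commute goes back at least to Bourgain and Lindenstrauss \cite{BL}; see also \cite{SV}. Lemma~\ref{counting} is a condensed form of \cite[Lemmas~6.1--6.3]{EL}. Lemma~\ref{partition} is Ma\~n\'e's return time construction \cite{Mane}, as in \cite[\S7]{Pisa}. Playing a relation between entropies against the factor generated by leaf-wise measures is the scheme of \cite{Rud,EL03,Sym}, and the passage from conditional entropy to invariance follows \cite{KS,Sym,EL}. The reduction to an orbit of a normalizer in \S\ref{sec:conclusion} follows the idea of \cite{MT96}.

\section{Preliminaries and notation}

\subsection{The space}
There are a number field $K$ of degree $k$ and a quaternion algebra $\DD$ over $K$ such that $\GG=\Res_{K/\Q}\GG'$, where $\GG'$ is $\SL_1(\DD)$ or $\PGL_1(\DD)$; see \cite{PR}. We embed $\GG'$ in $\SL_4$ over $K$ by letting it act on $\DD$, by left multiplication in the first case and by conjugation in the second.

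Let $\Sigma$ be the set of places of $K$ above $S$, so that $G=\prod_{\sigma\in\Sigma}G_\sigma$ with $G_\sigma=\GG'(K_\sigma)$. For $\sigma$ above $p$ we let $|\cdot|_\sigma$ extend $|\cdot|_p$ and put $k_\sigma=[K_\sigma:\Q_p]$. We set $\kappa=\sum_{\sigma\in\Sigma} k_\sigma=k|S|$. The ring $\cO$ of $\Sigma$-integers of $K$ is a cocompact lattice in $K_S=\prod_{\sigma\in\Sigma} K_\sigma$, and the product formula gives
\begin{equation}\label{product}
\prod_{\sigma\in\Sigma}|y|_\sigma^{k_\sigma}\ge1\qquad\text{for }y\in\cO\setminus\{0\}.
\end{equation}
The subgroup $\Gamma_0=\Gamma\cap\SL_4(\cO)$ has finite index in $\Gamma$.

The Lie algebra $\mathfrak g$ of $\GG$ over $\Q$ is the space of elements of trace zero in $\DD$. In it the centralizer of any $z\neq0$ is $Kz$. For a $\Q$-vector space $E$ we write $E_S=E\otimes_\Q\Q_S$.

\subsection{Dynamics of $A$}\label{sec:dynamics}
Let $A$ be of class-$\mathcal A'$. The groups $\Lambda_p$ are torsion free, so the projection of $A$ to any $\GG(\Q_p)$ or $G_\sigma$ has a split torus as its Zariski closure. If the projection to $G_\sigma$ is trivial, put $\chi_\sigma=0$. Otherwise identify $G_\sigma$ with $\SL_2(K_\sigma)$ or $\PGL_2(K_\sigma)$ so that this torus is the diagonal group $T_\sigma$, and let $u^+(s)$, $u^-(s)$ be the upper and lower unipotent matrices. Conjugation by $a\in A$ multiplies the parameter of $u^\pm$ by a scalar, whose absolute value we write as $e^{\pm\chi_\sigma(a)}$. Thus $\ell(a)=\max_\sigma|\chi_\sigma(a)|$.

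For each $\sigma$ fix a basis of $K_\sigma^4$ in which $A$ is diagonal. For a matrix $h=(h_\sigma)$ over $K_S$ let $\|h\|_\sigma$ be the largest absolute value of an entry of $h_\sigma$ in this basis, and $\|h\|_\sigma^{\rm off}$ the largest absolute value of an off-diagonal entry. Put $\|h\|=\max_\sigma\|h\|_\sigma$. Conjugation by $a$ multiplies each entry by a scalar of absolute value at most $e^{2\ell(a)}$.

A \emph{box} is a relatively compact open neighborhood $B=\prod_\sigma B_\sigma$ of $e$ such that, whenever $\chi_\sigma\ne0$,
\[
B_\sigma=\{u^-(s)\,t\,u^+(s'):|s|_\sigma,|s'|_\sigma<r,\ t\in O\}
\]
for some $r>0$ and $O\subset T_\sigma$. Boxes form a neighborhood basis at $e$. The coordinates $s,t,s'$ are unique, and conjugation by $A$ only rescales $s$ and $s'$. Hence
\begin{equation}\label{convex}
B\cap a^nBa^{-n}\subset a^jBa^{-j}\qquad\text{for }a\in A,\ 0\le j\le n.
\end{equation}
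For the same reason the \emph{Bowen ball} $D_m=\bigcap_{|i|\le m}b^iBb^{-i}$ of $b\in A$ satisfies
\begin{equation}\label{thin}
\|h^{\pm1}\|\ll_B1,\qquad \|h^{\pm1}\|_\sigma^{\rm off}\ll_B e^{-m|\chi_\sigma(b)|}\qquad\text{for }h\in D_m.
\end{equation}

In the rest of this section, and in \S\S\ref{sec:invariance}--\ref{sec:conclusion}, $A$, $\mu$ and $a$ are as in Theorem~\ref{main}. The homomorphism $(\chi_\sigma)_\sigma:A\to\R^\Sigma$ is injective and proper. Higher rank therefore implies that
\begin{equation}\label{rank}
\text{two of the $\chi_\sigma$ are linearly independent.}
\end{equation}
It also follows that $A$ has a dense finitely generated subgroup containing $a$. This subgroup acts ergodically and satisfies \eqref{rank}. As the groups that we will show to contain it are closed, we may replace $A$ by it. So we assume that $A\cong\Z^d$ as an abstract group, and keep \eqref{rank} in place of closedness and higher rank.

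We use Poincar\'e recurrence in the following form. If $f$ is a measurable map from $X$ to a separable metric space and $b\in A$, then for a.e.\ $x$ we have $f(b^n.x)\to f(x)$ along some sequence $n\to\infty$.

\begin{lemma}[Equivariant subspaces]\label{constant}
Let $x\mapsto\mathfrak w_x$ be a measurable family of $\Q_S$-submodules of $\mathfrak g_S$ with $\mathfrak w_{b.x}=\Ad_b\mathfrak w_x$ a.e.\ for all $b\in A$. Then $\mathfrak w_x$ is a.e.\ equal to a fixed $A$-invariant submodule.
\end{lemma}

\begin{proof}
A submodule is a product of subspaces of the spaces $\mathfrak g\otimes\Q_p$. On each exterior power of $\mathfrak g\otimes\Q_p$ an element $b\in A$ is diagonalizable, and its distinct eigenvalues have distinct absolute values. So every forward $b$-orbit in the Grassmannian converges to a fixed point. By recurrence $\mathfrak w_x$ is itself fixed by $b$ for a.e.\ $x$. Hence $\mathfrak w_{b.x}=\mathfrak w_x$, and ergodicity applies.
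\end{proof}

\subsection{Leaf-wise measures}\label{sec:leafwise}
The root groups $u^\pm(K_\sigma)$ with $\chi_\sigma\neq0$ have weights $\pm\chi_\sigma$. A \emph{coarse Lyapunov subgroup} $V$ is the product of all root groups whose weights are positive multiples of a given weight, which we denote by $\chi_V$. It is abelian, and we identify it with its Lie algebra, a $\Q_S$-submodule of $\mathfrak g_S$.

The \emph{leaf-wise measures} $\mu_x^V$ are Radon measures on $V$ that depend measurably on $x$ and describe $\mu$ along $V$-orbits \cite[\S6]{Pisa}. We normalize them to give mass one to the unit ball $B^V$. If $Z\subset X$ is conull, then for a.e.\ $x$ we have $v.x\in Z$ for $\mu_x^V$-a.e.\ $v$. The same construction applies to the conditional measures $\mu_x^\cF$ of a countably generated $A$-invariant $\sigma$-algebra $\cF$, and gives measures $\mu_x^{\cF,V}$.

We need the following standard facts, in which $X'$ is a suitable $A$-invariant conull set and $\propto$ denotes proportionality.

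\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item\label{L1} For $x\in X'$ and $b\in A$ we have $\mu_{b.x}^V\propto b\mu_x^Vb^{-1}$. If $v\in V$ and $x,v.x\in X'$, then $\mu_{v.x}^V\,v\propto\mu_x^V$. See \cite[Thm.~6.3 and Lemma~7.16]{Pisa}.

\item\label{L2} If $\chi_U$ and $\chi_V$ are linearly independent, $u\in U$ and $x,u.x\in X'$, then $\mu^V_{u.x}=\mu_x^V$. This is the product structure of leaf-wise measures \cite[Thm.~8.4]{EK}, \cite[\S2.1]{Sym}.

\item\label{L3} There are numbers $s_V(\cF)\in[0,\infty)$ such that for all $b\in A$
\[
h_\mu(b\,|\,\cF)=\sum_{V:\,\chi_V(b)>0}s_V(\cF)\,\chi_V(b).
\]
The term for $V$ is the a.e.\ value of $\lim_n-\frac1n\log\mu_x^{\cF,V}(b^{-n}B^Vb^n)$. If on a conull set any two points of the same $V$-orbit lie in the same atom of $\cF$, then $\mu_x^{\cF,V}=\mu_x^V$ a.e. In that case $s_V(\cF)$ equals the value $s_V$ for the trivial $\sigma$-algebra. See \cite[\S7]{Pisa} and, for the conditional statements, \cite[\S2]{Sym}.

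\item\label{L4} If a closed subgroup $W\le V$ preserves $\mu_x^V$ for a.e.\ $x$, then $W$ preserves $\mu$. See \cite[Prop.~4.3]{Lin}.
\end{enumerate}

\section{Comparison of entropies}\label{sec:comparison}

In this section we prove Theorem~\ref{comparison}. A transformation and its inverse have the same conditional entropy, so we may work with the maps $x\mapsto xa$ and $x\mapsto xb$. Fix $\sigma\in\Sigma$ with $|\chi_\sigma(b)|=\ell(b)$, and put $c=8(\kappa+1)$.

\subsection{Lattice elements near a torus}

\begin{lemma}[Counting]\label{counting}
Let $\Omega\subset G$ be compact and let $R$ be sufficiently large in terms of $\Omega$. Then for every $g\in\Omega$ the set
\[
\Theta=\{\eta\in\Gamma_0:\ \|g^{-1}\eta g\|\le R,\ \ \|g^{-1}\eta g\|_\sigma^{\rm off}\le R^{-c}\}
\]
has $\ll(\log R)^{4\kappa}$ elements, uniformly in $g$.
\end{lemma}

\begin{proof}
Write $\tilde z=g^{-1}zg$. Applying \eqref{product} to a nonzero entry of a matrix $z$ over $\cO$, we get
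\begin{equation}\label{liouville}
z\ne0\ \text{ and }\ \|\tilde z\|\ll R^2\quad\Longrightarrow\quad\|\tilde z\|_\sigma\gg_\Omega R^{-2\kappa}.
\end{equation}
Let $\eta,\eta'\in\Theta$. We use \eqref{liouville} twice.

First take $z=\eta\eta'-\eta'\eta$. Since diagonal matrices commute, $\|\tilde z\|_\sigma\ll R^{1-c}$, and so $z=0$. Thus the elements of $\Theta$ commute, and we can make them simultaneously upper triangular over $\overline K$. Let $\lambda(\eta)=(\lambda_1(\eta),\dots,\lambda_4(\eta))$ be the resulting diagonal of $\eta$.

Next suppose that $\lambda(\eta)=\lambda(\eta')$ and take $z=\eta-\eta'$, so that $z^4=0$. Write $\tilde z_\sigma=t+O(R^{-c})$ with $t$ diagonal. Then $\|t\|_\sigma^4=\|t^4-\tilde z_\sigma^4\|_\sigma\ll R^{3-c}$. Hence $\|\tilde z\|_\sigma\ll R^{1-c/4}=R^{-2\kappa-1}$, and again $z=0$. So $\lambda$ is injective on $\Theta$.

Extend each $|\cdot|_\tau$, $\tau\in\Sigma$, to $\overline K$. The $\lambda_i(\eta)$ have product $1$ and satisfy $|\lambda_i(\eta)|_\tau\le4R$. So the vectors $(\log|\lambda_i(\eta)|_\tau)_{i,\tau}\in\R^{4|\Sigma|}$ lie in $\ll(\log R)^{4\kappa}$ unit cubes. Suppose that $\eta$ and $\eta'$ give the same cube. The characteristic polynomial of $\eta^{-1}\eta'$ has roots $\lambda_i(\eta')/\lambda_i(\eta)$, so its coefficients are bounded in $K_S$. They also lie in the discrete set $\cO$. The ratios $\lambda_i(\eta')/\lambda_i(\eta)$ therefore lie in a finite set depending only on $K$ and $S$. As $\lambda$ is injective, each cube accounts for a bounded number of elements of $\Theta$.
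\end{proof}

\subsection{Two standard facts about partitions}
For $D\subset G$ we call a set $Z\subset X$ \emph{$D$-small} if $Z\subset zD$ for every $z\in Z$. Partitions are countable and measurable, and are taken modulo null sets.

\begin{lemma}\label{fano}
For every finite partition $\cQ$ and $\varepsilon>0$ there are $\delta>0$ and a box $B'$ such that $\Ent(\cQ\,|\,\cR)<\varepsilon$ for every partition $\cR$ whose $B'$-small atoms have total measure greater than $1-\delta$.
\end{lemma}

\begin{proof}
Choose compact subsets of the atoms of $\cQ$ with total measure greater than $1-\delta$. Choose $B'$ so that no $B'$-small set meets two of them. Outside a set of measure $2\delta$, the $\cR$-atom of a point then determines its $\cQ$-atom. Hence $\Ent(\cQ\,|\,\cR)\le \mathrm H(2\delta,1-2\delta)+2\delta\log|\cQ|<\varepsilon$ if $\delta$ is small.
\end{proof}

\begin{lemma}[Atoms inside Bowen balls]\label{partition}
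Let $Y\subset X$ be compact, and let $B$ be a box on which $h\mapsto yh$ is injective for every $y\in Y$. Then there is a partition $\cP$ of finite entropy, refining $\{Y,X\setminus Y\}$, such that for all $m$ every atom of $\cP_m=\bigvee_{|i|\le m}\cP b^{-i}$ inside $Y$ is $D_m$-small.
\end{lemma}

\begin{proof}
For $y\in Y$ let $r(y)$ be the larger of the first return times to $Y$ under $b$ and $b^{-1}$. By Kac's lemma $\int_Yr\,d\mu\le2$. The set $D_j$ contains a ball whose radius decreases only exponentially in $j$. So for some $C$ and all $j\geq1$ we can cut $\{r=j\}$ into at most $C^j$ sets that are $D_j$-small. Let $\cP$ consist of these sets and $X\setminus Y$. An integrable random variable with values in the positive integers has finite entropy, and the cutting adds at most $2\log C$. Thus $\Ent(\cP)<\infty$.

Let $x,y\in Y$ lie in one atom of $\cP_m$. Write $y=xh$ with $h\in B$, and put $h_i=b^{-i}hb^i$, so that $yb^i=xb^ih_i$. Suppose that $0\le i\le m$, $xb^i\in Y$ and $h_i\in B$, as is the case for $i=0$. Since $xb^i$ and $yb^i$ lie in one atom of $\cP$, injectivity gives $h_i\in D_{r(xb^i)}$. So $h_l\in B$ for all $l$ from $i$ up to and including the time of the next visit of $x$ to $Y$. By induction $h_l\in B$ for $0\le l\le m$. Negative $l$ are treated in the same way, and so $h\in D_m$.
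\end{proof}

\subsection{Proof of Theorem~\ref{comparison}}
Fix a finite partition $\cQ$ and $\varepsilon>0$, and take $\delta$ and $B'$ from Lemma~\ref{fano}. Choose a compact set $\Omega\subset G$ whose image $Y\subset X$ has measure greater than $1-\delta/2$. Choose a box $B$ with $B^{-1}B\subset B'$ that is small enough for Lemma~\ref{partition}, and let $\cP$ be the partition given there. For large $n$ put
\[
R=C_Be^{2\ell(a)n},\qquad m=\left\lceil\frac{(c+1)\log R}{\ell(b)}\right\rceil,
\]
where $C_B$ is a sufficiently large constant depending on $B$.

\smallskip\noindent\emph{Coding by endpoints.}
For each atom $P\subset Y$ of $\cP_m$ choose $g_P\in\Omega$ with $\Gamma g_P\in P$. Let $P,P'\subset Y$ be two such atoms, and write $g=g_P$ and $g'=g_{P'}$. For $x\in P\cap P'a^{-n}$ there are unique $h,h'\in D_m$ and $\gamma=\gamma(x)\in\Gamma$ with
\begin{equation}\label{code}
x=\Gamma gh,\qquad gha^n=\gamma g'h'.
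\end{equation}
Let $\cR$ be obtained from $\cP_m\vee\cP_ma^{-n}$ by cutting each such atom $P\cap P'a^{-n}$ according to the value of $\gamma$. Atoms outside $Y\cap Ya^{-n}$ are not cut.

\smallskip\noindent\emph{The lattice element takes few values.}
Let $x_1,x_2\in P\cap P'a^{-n}$, with data $h_i,h_i',\gamma_i$. By \eqref{code},
\[
g^{-1}\gamma_1\gamma_2^{-1}g=h_1\,\bigl(a^n\,h_1'^{-1}h_2'\,a^{-n}\bigr)\,h_2^{-1}.
\]
By \eqref{thin} and the choice of $C_B$, this matrix has norm at most $R$, and its off-diagonal entries at $\sigma$ are at most $Re^{-m\ell(b)}\le R^{-c}$. By Lemma~\ref{counting}, each coset in $\Gamma_0\backslash\Gamma$ contains $\ll n^{4\kappa}$ of the values of $\gamma$ on $P\cap P'a^{-n}$. There are finitely many cosets, and $\mu$ and $\cF$ are $a$-invariant. Therefore
\begin{equation}\label{cost}
\Ent(\cR\,|\,\cF)\le2\Ent(\cP_m\,|\,\cF)+O(\log n)\le4m\,h_\mu(b\,|\,\cF)+o(n).
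\end{equation}

\smallskip\noindent\emph{The code determines the orbit segment.}
Suppose in addition that $\gamma_1=\gamma_2$, and put $f=h_1^{-1}h_2\in B'$, so that $x_2=x_1f$. By \eqref{code} also $a^{-n}fa^n=h_1'^{-1}h_2'\in B'$. By \eqref{convex} we get $a^{-j}fa^j\in B'$ for $0\le j\le n$. So for these $j$ the set $Za^j$ is $B'$-small for every atom $Z\subset Y\cap Ya^{-n}$ of $\cR$. Such atoms have total measure greater than $1-\delta$. Lemma~\ref{fano} gives $\Ent(\cQ a^{-j}\,|\,\cR)=\Ent(\cQ\,|\,\cR a^j)<\varepsilon$, and with \eqref{cost} we obtain
\[
\Ent\Bigl(\bigvee_{j=0}^{n-1}\cQ a^{-j}\Bigm|\cF\Bigr)\le\Ent(\cR\,|\,\cF)+n\varepsilon\le4m\,h_\mu(b\,|\,\cF)+n\varepsilon+o(n).
\]
Divide by $n$ and note that $m/n\to2(c+1)\ell(a)/\ell(b)$. As $\cQ$ and $\varepsilon$ were arbitrary and $8(c+1)=64\kappa+72$, the theorem follows.\qed

\section{Unipotent invariance}\label{sec:invariance}

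\begin{proposition}\label{invariance}
The measure $\mu$ of Theorem~\ref{main} is invariant under a nonzero $A$-normalized $\Q_S$-submodule $W$ of a coarse Lyapunov subgroup.
\end{proposition}

\begin{proof}
\emph{Step 1: a second direction with conditional entropy.}
By \ref{L3} there is a coarse Lyapunov subgroup $U$ with $s_U>0$ and $\chi_U(a)>0$. Let $\mathcal V$ be the set of coarse Lyapunov subgroups whose weight is linearly independent of $\chi_U$. Let $\cF$ be generated by the maps $x\mapsto\mu_x^V$ for $V\in\mathcal V$. By \ref{L1} it is $A$-invariant. By \ref{L2} and \ref{L3} we have $s_U(\cF)=s_U$, and so $h_\mu(a\,|\,\cF)>0$.

Suppose that $s_V(\cF)=0$ for all $V\in\mathcal V$. Then Theorem~\ref{comparison} and \ref{L3} give
\[
|\chi_\sigma(b)|\le\ell(b)\ll h_\mu(b\,|\,\cF)\ll|\chi_U(b)|\qquad\text{for all }b\in A,\ \sigma\in\Sigma.
\]
By \eqref{rank} some $\chi_\sigma$ is independent of $\chi_U$. The image of $A$ under $(\chi_U,\chi_\sigma)$ then contains a lattice of $\R^2$, and so meets every open cone. This is a contradiction. Fix $V\in\mathcal V$ with $s_V(\cF)>0$.

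\smallskip\noindent\emph{Step 2: one translation.}
By \ref{L3}, for a.e.\ $x$ the measure $\mu_x^{\cF,V}$ is not concentrated at the identity. The set $X'\cap[x]_\cF$ is conull for $\mu_x^\cF$. So for a.e.\ $x$ there is a nontrivial $v\in V$ with $v.x\in X'\cap[x]_\cF$. The definition of $\cF$ gives $\mu_{v.x}^V=\mu_x^V$. Write $V$ additively and put $\nu=\mu_x^V$. By \ref{L1} the translate of $\nu$ by $v$ satisfies $\nu+v=\rho\nu$ for some $\rho>0$.

\smallskip\noindent\emph{Step 3: a line of translations.}
Choose $b\in A$ such that $\theta=\Ad_b$ contracts $V$. By recurrence we may assume that the measures $\nu_n=\mu^V_{b^n.x}\propto\theta^n_*\nu$ converge vaguely to $\nu$ along a sequence $n\to+\infty$, and also along a sequence $n\to-\infty$. If $\nu+w_n=\rho\nu$, then $\nu_n+\theta^nw_n=\rho\nu_n$. Hence, along any subsequence of either sequence,
\begin{equation}\label{limit}
\nu+w_n=\rho\nu\ \text{ and }\ \theta^nw_n\to w\quad\Longrightarrow\quad\nu+w=\rho\nu.
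\end{equation}
Taking $w_n=v$ and $n\to+\infty$ shows that $\rho=1$. So $\nu$ is invariant under the closure of $\Z v$.

Suppose that the real component $v_\infty$ of $v$ is nonzero. Let $n\to+\infty$, and pass to a subsequence along which $\theta^nv_\infty/\|\theta^nv_\infty\|\to w$. For $t\in\R$ put $w_n=\lfloor t/\|\theta^nv_\infty\|\rfloor v$. The non-archimedean components of $\theta^nw_n$ tend to zero, so $\theta^nw_n\to tw$. By \eqref{limit}, $\nu$ is invariant under $\R w$.

If $v_\infty=0$, the closure of $\Z v$ contains $\Z_pv_p$ for a prime $p$ with $v_p\ne0$. Now let $n\to-\infty$, so that $\theta^nv_p$ tends to infinity. Along a subsequence there are integers $j_n\to+\infty$ with $p^{j_n}\theta^nv_p\to w\neq0$. For $t\in\Q_p$ the vector $w_n=tp^{j_n}v_p$ eventually lies in $\Z_pv_p$. By \eqref{limit}, $\nu$ is invariant under $\Q_pw$.

Thus the largest $\Q_S$-submodule $W_x\le V$ preserving $\mu_x^V$ is nonzero for a.e.\ $x$. It depends measurably on $x$ and is equivariant by \ref{L1}. By Lemma~\ref{constant} it is a.e.\ equal to a fixed $A$-normalized submodule $W$, and $W$ preserves $\mu$ by \ref{L4}.
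\end{proof}

\section{Conclusion of the proof of Theorem~\ref{main}}\label{sec:conclusion}

We use the measure classification of Ratner \cite{Ra91,Ra95} and Margulis--Tomanov \cite{MT94}, in the arithmetic form given by Tomanov.

\begin{theorem}[{\cite[Thm.~2]{Tom}}]\label{ratner}
Let $W<G$ be a closed subgroup generated by one-parameter unipotent subgroups, and let $\nu$ be a $W$-invariant and ergodic probability measure on $X$. Then there are a connected $\Q$-subgroup $\LL\le\GG$ whose radical is unipotent, a finite index subgroup $L\le\LL(\Q_S)$ and $g\in G$ such that $W\le g^{-1}Lg$ and $\nu$ is the Haar measure on the closed orbit $\Gamma Lg$.
\end{theorem}

If $\Gamma\not\subset\GG(\Q)$, one applies the cited theorem to an ergodic lift of $\nu$ to $\Gamma_0\backslash G$. Note that finite index subgroups of $\LL(\Q_S)$ are open. As the orbit is closed, $g^{-1}Lg$ is open in $\Stab(\nu)$. So the Lie algebra of $\Stab(\nu)$ is $\Ad_g^{-1}\mathfrak l_S$, where $\mathfrak l\subset\mathfrak g$ is the Lie algebra of $\LL$.

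\subsection{Reduction to an orbit of the normalizer}
Let $W$ be as in Proposition~\ref{invariance}, and let $\mu=\int\nu_x\,d\mu(x)$ be the ergodic decomposition for $W$. Let $\LL_x,L_x,g_x$ be the data that Theorem~\ref{ratner} attaches to $\nu_x$. Since $A$ normalizes $W$, we have $\nu_{b.x}=b.\nu_x$ a.e.\ for $b\in A$. By Lemma~\ref{constant} the Lie algebra of $\Stab(\nu_x)$ is a.e.\ equal to a fixed $\mathfrak s$, whose normalizer $N$ in $G$ contains $A$.

The measure $\nu_x$ is carried by $\Gamma g_xN$. The coset $g_xN$ is determined by $\Ad_{g_x}\mathfrak s=(\mathfrak l_x)_S$, and $\mathfrak g$ has only countably many subspaces. So $\mu$ is carried by countably many of the orbits $\Gamma g_xN$, and by ergodicity by one of them.

The statement of Theorem~\ref{main} is unaffected by translating $\mu$ and conjugating $A$ accordingly. We may therefore assume that
\[
\mathfrak s=\mathfrak l_S,\qquad A<N=N_\GG(\LL)(\Q_S),\qquad\mu(\Gamma N)=1,
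\]
where $\LL$ is a nontrivial connected $\Q$-subgroup whose radical is unipotent. A connected algebraic subgroup is determined by its Lie algebra, so $g_x^{-1}\LL_x(\Q_S)g_x=\LL(\Q_S)$ a.e. Hence
\begin{equation}\label{finiteindex}
\Stab(\nu_x)\cap\LL(\Q_S)\ \text{ has finite index in $\LL(\Q_S)$ for a.e.\ }x.
\end{equation}

\subsection{The case that $\LL$ is semisimple}
Centralizers of nonzero elements of $\mathfrak g$ are abelian, so the centralizer of $\mathfrak l$ is zero. All derivations of $\mathfrak l$ are inner, so $\mathfrak l$ is its own normalizer. Thus $N_\GG(\LL)^\circ=\LL$, and $\LL(\Q_S)$ has finite index in $N$. The projections of $A$ have connected Zariski closures (\S\ref{sec:dynamics}), and so $A<\LL(\Q_S)$.

Replacing $x$ by $b.x$ conjugates the group in \eqref{finiteindex} by $b$. Its normal core in $\LL(\Q_S)$ is therefore an $A$-invariant function of $x$, and so is a.e.\ constant. This core has finite index and preserves $\mu$. Hence $H_0=\Stab(\mu)\cap\LL(\Q_S)$ has finite index in $N$ and contains $A$. By ergodicity $\mu$ is carried by one of the finitely many $H_0$-orbits in $\Gamma N$. So it is the Haar measure on $\Gamma nH_0=\Gamma(nH_0n^{-1})n$ for some $n\in N$, and it is algebraic over $\Q$.

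Let $\HH,H,g$ be any data describing $\mu$ as in Definition~\ref{def:alg}. Computing the Lie algebra of $\Stab(\mu)$ from both descriptions gives $g_p^{-1}\HH^\circ g_p=\LL$ for every $p\in S$. So $\HH$ is semisimple and $A<g^{-1}\HH(\Q_S)g$.

Finally let $\GG$ be a form of $\SL_2^k$ and let $\HH$ be connected. Over $\overline\Q$, each simple factor of the simply connected cover of $\HH$ maps nontrivially, hence isomorphically, to some factor of $\SL_2^k$. The other simple factors commute with it and so map trivially to that factor. Thus the covering map is injective, and $\HH$ is a form of a power of $\SL_2$. It is $\Q$-almost simple, because two commuting nonzero subalgebras of $\mathfrak g$ are abelian.

So $\HH(\Q_S)$ is a product of groups $\SL_2$ over local fields, copies of $\mathrm{SU}(2)$, and compact non-archimedean groups. Factors of the first two kinds have no proper subgroups of finite index, so they lie in $H$. At least one of them is noncompact, since $\HH(\Q_S)$ contains a conjugate of $A$. If $\Gamma$ contains a congruence subgroup, then by strong approximation \cite[Thm.~7.12]{PR} the group $\Gamma\cap\HH(\Q_S)$ projects densely to the product of the factors of the third kind. As $H$ is open, $\Gamma Hg=\Gamma\HH(\Q_S)g$. This proves (i).

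\subsection{The case that $\LL$ is not semisimple}
Now the Lie algebra of the unipotent radical of $\LL$ has a nonzero center $\mathfrak z$. Any nonzero $z\in\mathfrak z$ is nilpotent, and $\mathfrak z\subset Kz$. So $\DD$ is the algebra of $2\times2$ matrices over $K$ and $X$ is not compact. We choose coordinates with $z=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The algebra $\mathfrak l$ normalizes $K\mathfrak z=Kz$, so it is upper triangular. Hence $\LL$ equals its radical and is unipotent, and $\mathfrak l=Ez$ for a nonzero $\Q$-subspace $E\subset K$. The group $L=\LL(\Q_S)$ is divisible and so has no proper subgroups of finite index. By \eqref{finiteindex} it preserves $\mu$.

An element of $N$ preserves $K_Sz$, the $K_S$-span of $\mathfrak l_S$, so it is upper triangular. For upper triangular $h\in G$ define $\alpha(h)\in K_S^\times$ by $\Ad_hz=\alpha(h)z$. Then $N=\alpha^{-1}(F_S^\times)$, where $F$ is the subfield $\{y\in K:yE\subset E\}$. Put
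\[
\Delta(h)=\prod_{\sigma\in\Sigma}|\alpha(h)|_\sigma^{k_\sigma},\qquad M=\{h\in N:\Delta(h)=1\}.
\]
The group $M$ is closed, solvable and normal in $N$, and it normalizes $L$.

Conjugation by $h$ scales the Haar measure of $\exp(K_Sz)$ by $\Delta(h)$. Elements of $\Gamma\cap N$ preserve the lattice $\Gamma\cap\exp(K_Sz)$, so they lie in $M$. Thus $\Delta$ defines a function on the orbit $\Gamma N$, and the action of $b\in A$ multiplies this function by $\Delta(b)^{-1}$. By recurrence $A<M$. By ergodicity the function is a.e.\ constant, so $\mu$ is carried by a single orbit $\Gamma gM=\Gamma Mg$ with $g\in N$. Note that $L=g^{-1}\LL(\Q_S)g$.

It remains to see that $\Gamma M$ is compact. Let $F_S^1$ be the group of $t\in F_S^\times$ with $\prod_\sigma|t|_\sigma^{k_\sigma}=1$. Squares have finite index in $F_S^1$, and $\exp(K_Sz)$ has finite index in $\ker\alpha$. So the image in $G$ of
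\[
\left\{\begin{pmatrix}t&y\\0&t^{-1}\end{pmatrix}:t\in F_S^1,\ y\in K_S\right\}
\]
has finite index in $M$. By the $S$-unit theorem for $F$ and the compactness of $K_S/\cO$, the matrices with $t\in F\cap\cO^\times$ and $y\in\cO$ form a cocompact subgroup of this group. A finite index subgroup of these matrices maps into $\Gamma$. Hence $\Gamma M$ is compact. This proves (ii) and completes the proof of Theorem~\ref{main}.\qed

\begin{example}[The proviso in (i)]\label{example}
Let $\GG=\SL_1(\DD)$, where $\DD$ is the quaternion algebra over $\Q$ ramified exactly at $2$ and $3$, and let $S=\{\infty,2,5\}$. Choose a proper open subgroup $C$ of the profinite group $\GG(\Q_2)$, and put
\[
G_1=\SL_2(\R)\times C\times\SL_2(\Q_5),\qquad\Gamma=\GG(\cO_S)\cap G_1.
\]
Let $A$ be generated by $\diag(2,\frac12)\in\SL_2(\R)$ and $\diag(5,\frac15)\in\SL_2(\Q_5)$. The Haar measure on $\Gamma\backslash G_1$ has positive entropy, and it is $A$-ergodic by strong approximation and Mautner's lemma. Its support is a proper open subset of the compact space $X$. Openness forces $\HH=\GG$, and then $H$ cannot be all of $\HH(\Q_S)$.
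\end{example}

\end{document}
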